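# Director memory and giant density fluctuations near a nematic absorbing phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Active nematics whose particles move only upon contact are hyperuniform at intermediate scales and show giant density fluctuations at large scales. This crossover has so far been described by a linearized mean-field theory, and the universality class of the underlying absorbing transition has remained open. We address both points with a nonlinear theory. We express the anisotropic structure factor in terms of independently measurable quantities. For weak director noise, the crossover wavenumber vanishes with the exponent $\mu=(d+2)\nu/4$, where $\nu$ is the correlation-length exponent of conserved directed percolation (CDP). We then find that CDP scaling is itself only an intermediate regime. Frozen particles keep a record of the director, and Goldstone modes make this record obsolete as a power law in time. A one-loop functional renormalization group calculation shows that this memory is a relevant perturbation of CDP, with eigenvalue $5\epsilon/9$ in dimension $d=4-\epsilon$. Extrapolation to two dimensions gives an eigenvalue close to $0.5$.

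---

Particles that move only when they touch a neighbor undergo an absorbing phase transition as their density is lowered, and their critical state is hyperuniform [1,2]. The Random Organization Model (ROM) is the standard example. Its transition belongs to the conserved directed percolation (CDP) class, which maps onto the depinning of an elastic interface [3]. This mapping gives a critical structure factor $S(q)\sim q^{2/\nu-d}$ [4], although a different exponent has been proposed when the particle current is noisy [5].

Orientational order acts in the opposite direction. In an active nematic, distortions of the director drive particle currents, and the density inherits the $1/q^2$ spectrum of the Goldstone modes [6], up to the slow decay of order in two dimensions [7]. The outcome is giant number fluctuations (GNF).

Dal Cengio, Mari and Bertin [8] combined the two mechanisms in the nematic ROM (NROM). At a distance $\Delta\phi$ above the critical packing fraction, they found that hyperuniformity gives way to GNF at a wavenumber $q^*\sim\Delta\phi^{\mu}$, with $S(q^*)\sim\Delta\phi^{\zeta'}$. Their linearized theory gives $\mu=3/4$ and $\zeta'=1/2$. It leaves out the critical fluctuations that change the CDP exponents below four dimensions. They also asked whether nematic order alters the exponents of the transition itself.

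In this Letter, we first determine the crossover with critical fluctuations included. This result holds to leading order in the director noise, and rests on fluctuating hydrodynamics and on the known scaling of CDP. We then identify a slow field that is absent from Ref. [8], and show that it makes the CDP fixed point unstable. This second result is controlled near four dimensions and is an extrapolation in $d=2,3$. Derivations are given in the Supplemental Material (SM), and all numerical inputs come from the literature.

In the NROM, each particle carries an axis $\mathbf n_i$ that aligns noisily with those of its neighbors at every time step. A particle that overlaps another is active, and hops by $\pm\delta_0\mathbf n_i$ with a random sign. All other particles stay in place.

Two features of this rule fix the continuum description. First, hops are symmetric, so the mean particle current is $-\nabla\cdot(\mathbf DA)$ (SM I.A). Here $A$ is the density of active particles, and

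$$\mathbf D=D_0\,[(1-s)\mathbf 1+2s\,\mathbf{nn}],\tag{1}$$

where $\mathbf n$ is the local director, $s$ is the nematic order of the active particles, and $D_0=\delta_0^2/4$. The two curvature couplings $\chi_1$ and $\chi_2$ of Ref. [8] are therefore equal.

Second, the positions of passive particles are frozen while their axes keep evolving. The frozen arrangement is anisotropic, because it was produced by hops along an earlier director. Its response to a new hop depends on how far the director has turned since. For instance, consider an isolated pair that has just separated, with $\delta_0$ much smaller than the particle diameter. A later hop at an angle $\varphi$ to the old director restores the overlap with probability (SM I.B)

$$p(\varphi)=\tfrac14-\tfrac18\varphi^2+O(|\varphi|^3).\tag{2}$$

We describe this frozen anisotropy by a fabric tensor $\mathbf P$, which relaxes toward $\mathbf{nn}$ only where there is activity. (Orientational memory stored in an external matrix has been studied in Ref. [9].)

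The density $\rho$, the activity, the fabric and each transverse component $\theta$ of the director then obey

$$\partial_t\rho=\nabla\nabla\!:\!(\mathbf DA)+\nabla\cdot\mathbf j,\tag{3}$$

$$\partial_tA=\nabla\nabla\!:\!(\mathbf DA)+[\kappa(\rho-\rho_0)+w\,\mathbf n\!\cdot\!\mathbf P\!\cdot\!\mathbf n]A-\lambda A^2+\sigma_A\sqrt A\,\eta_A,\tag{4}$$

$$\partial_t\mathbf P=\gamma A\,(\mathbf{nn}-\mathbf P),\tag{5}$$

$$\partial_t\theta=D_Q\nabla^2\theta+\sqrt{2D_QT}\,\eta_\theta .\tag{6}$$

The noises $\eta_A$ and $\eta_\theta$ are unit white noises, and the white noise $\mathbf j$ has covariance $2A\mathbf D$. The parameter $T$ measures the director noise: $\theta$ has the spectrum $T/q^2$. The feedback of activity on the director is irrelevant and has been dropped (SM II.D). No symmetry forbids the new coupling $w$, and Eq. (2) shows that it is already present for two particles.

For a uniform director, a linear change of coordinates reduces these equations to isotropic CDP. We use its known exponents [3,10]. With $\Delta\rho=\rho-\rho_c\propto\Delta\phi$, the correlation length is $\xi_\perp\sim\Delta\rho^{-\nu}$, the correlation time is $\xi_\perp^z$, and $A\sim\Delta\rho^\beta$, where

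$$\nu=\frac1{2-\zeta},\qquad\beta=\nu(z-\zeta).\tag{7}$$

Here $\zeta$ is the roughness exponent of the interface, unrelated to $\zeta'$. To first order in $\epsilon=4-d$, one has $\zeta=\epsilon/3$ and $z=2-2\epsilon/9$. Simulations give $\zeta\simeq0.753$ in $d=2$ and $0.355$ in $d=3$ [11]. With the measured $\beta$ [12], this yields $z\simeq1.55$ and $1.74$, respectively.

We start with the structure factor in the active phase, for $q\xi_\perp\ll1$. At these scales the activity follows the density, and the nonlinearities enter through two quantities only. One is the steady-state activity $A(\rho)$, with derivative $A'$. The other is the zero-frequency activity noise at fixed particle number in a volume $V$,

$$K=\lim_{t\to\infty}\frac1{Vt}\,\mathrm{Var}\int_0^t\!dt'\!\int\! d^dr\,A .$$

Let $\vartheta$ be the angle between $\mathbf q$ and the mean director, and set $D_\vartheta=D_0(1+s\cos2\vartheta)$. We obtain (SM I.D)

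$$\rho S(\mathbf q)=\frac A{A'}+\frac{KD_\vartheta}{2A'}\,q^2+\Big(\frac A{A'}\Big)^2\frac{A'D_\vartheta}{A'D_\vartheta+D_Q}\,\frac{T\,h^2}{q^2},\qquad h=\frac{2s\sin2\vartheta}{1+s\cos2\vartheta}.\tag{8}$$

The first term is the plateau known for conserved sandpiles [13], and the second is the hyperuniform term of the active phase [4,14]. The third describes GNF. Every coefficient can be measured without using $S(\mathbf q)$, so Eq. (8) has no adjustable parameter.

Since $\beta<1$ below four dimensions, $A'$ diverges at the transition. The density then follows the director adiabatically, and the GNF term reduces to

$$\rho S_{\rm gnf}(\mathbf q)=\Big(\frac{\Delta\rho}{\beta}\Big)^2\frac{T\,h^2}{q^2}.\tag{9}$$

Its amplitude is quadratic in $\Delta\rho$ whatever the value of $\beta$. It peaks at $\cos2\vartheta=-s$, which for strong order is nearly perpendicular to the director.

The crossover follows by equating the last two terms of Eq. (8). Hyperscaling gives $K\sim A^2\xi_\perp^{d+z}$, and Eq. (7) gives $A\xi_\perp^z\sim\Delta\rho\,\xi_\perp^2$. Hence

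$$q^{*4}=\frac{2A^2Th^2}{A'KD_\vartheta}\sim T\,\xi_\perp^{-(d+2)},\qquad\boxed{\ \mu=\frac{d+2}{4}\,\nu,\qquad\zeta'=2-2\mu\ }\tag{10}$$

for $2\le d\le4$. Note that $q^*\xi_\perp\sim(T\xi_\perp^{2-d})^{1/4}$ is small, so the crossover lies inside the range of validity of Eq. (8).

At $d=4$ and $\nu=1/2$, we recover the values of Ref. [8]. In $d=3$ we find $\mu\simeq0.76$ and $\zeta'\simeq0.48$. In $d=2$ we find $\mu=\nu\simeq0.80$ and $\zeta'\simeq0.40$, so that the crossover length is proportional to the correlation length.

The collapses of Ref. [8] gave $\mu\simeq0.625$ and $\zeta'\simeq0.55$, and thus do not confirm Eq. (10). There are two reasons to regard these fits as effective exponents. A critical branch $S\sim q^{0.46}$ that does not depend on $\Delta\phi$ collapses only if $\zeta'=0.46\mu$, which would require $\zeta'\simeq0.29$. In addition, the plateau in Eq. (8) becomes negligible only slowly, as $\Delta\phi^{0.6}/\sqrt T$. Equation (8) itself can be tested without reaching the asymptotic regime.

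We now turn to the stability of CDP. A fluctuating director perturbs it through $\mathbf D$ and through $w$. Both effects are governed by the autocorrelation $C(\tau)=\langle[\mathbf n(t)\cdot\mathbf n(t-\tau)]^2\rangle$, which has an algebraic tail (SM I.C):

$$C(\tau)-C(\infty)=\int_0^\infty\!dr\,\varrho(r)\,e^{-r\tau},\qquad\varrho(r)\underset{r\to0}{\simeq}c\,r^{a-1}.\tag{11}$$

Here $\varrho\ge0$ and $c\propto T$. The exponent is $a=(d-2)/2$ for $d>2$, and $a=T/\pi$ for $d=2$. The coupling through $\mathbf D$, which produces the GNF, has the negative eigenvalue $-a$ (SM II.D).

The coupling $w$ behaves differently, as is already visible in mean field. For uniform $A$, Eq. (5) gives $\langle\mathbf n\cdot\mathbf P\cdot\mathbf n\rangle=C(\infty)+\int dr\,\varrho(r)\,\gamma A/(r+\gamma A)$. For $a<1$, that is for $d<4$, Eq. (4) then becomes, at small $A$,

$$\kappa\,\Delta\rho\simeq\lambda A-\frac{\pi wc}{\sin\pi a}\,(\gamma A)^a .\tag{12}$$

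The memory term dominates as $A\to0$. For $w<0$ it changes the mean-field exponent from $\beta=1$ to $\beta=1/a$. For $w>0$ it bends the active branch backwards and excludes a continuous onset.

To include fluctuations, we introduce the interface height $u=\int^t A\,dt'$ [3]. Equations (3)–(5) then describe an elastic interface in a random force field, subject to an additional force that depends on its history (SM II.A). This force is controlled by two-time terms $g(U)$, with $U=u(t)-u(t')$. The function $g$ vanishes at $U=0$, because memory cannot activate a site spontaneously. It also vanishes at large $U$, because activity erases the fabric.

When lengths are rescaled by $b=e^\ell$, we find at one loop (SM II.B)

$$\partial_\ell g=(2-2\zeta)\,g+\partial_U\Big\{[\tilde\Delta(0)-\tilde\Delta(U)]\,\partial_Ug+[\zeta U+\tilde\Delta'(0^+)]\,g\Big\},\tag{13}$$

where $\tilde\Delta$ is the fixed-point correlator of the random force. The braces vanish at $U=0$ and at infinity. The integral $\int_0^\infty g\,dU$ therefore grows as $b^{2-2\zeta}$. Summing over the director modes that are slower than $b^{-z}$ (SM II.C), the dimensionless memory coupling is proportional to $wT\,b^{y}$, with

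$$\boxed{\ y=2-2\zeta-za+O(\epsilon^2)=\frac59\,\epsilon+O(\epsilon^2)>0 .\ }\tag{14}$$

For $w\ne0$, the CDP fixed point is thus unstable below four dimensions. Inserting the measured $\zeta$ and $z$ gives $y\approx0.4$ in $d=3$ and $y\approx0.49-1.55\,a$ in $d=2$. The latter remains positive up to the Kosterlitz–Thouless value $a=1/8$. The effect requires broken symmetry: if $C(\tau)$ decays exponentially, $w$ only shifts nonuniversal parameters.

Equation (14) has a simple reading. A site that restarts after a waiting time $b^z$ feels an extra force of order $wTb^{-za}$, over a displacement of order one. An avalanche of size $b$ moves each site by $b^\zeta$ against an elastic force $b^{\zeta-2}$. The ratio of these two amounts of work is $wTb^y$, and Eq. (13) shows that fluctuations do not screen it at one loop.

This reasoning parallels the crack argument for weakening faults [15]. Short-lived stress overshoots leave the depinning exponents unchanged [16], while slow relaxation and aging are known to produce oscillations [17]. In a nematic no long relaxation time has to be put in by hand, since the Goldstone modes supply all time scales.

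The two results fit together as follows. Memory takes over at the length $\ell_\times\sim(|w|T)^{-1/y}$. The exponents (10) therefore hold in the window

$$T^{-1/(d-2+2\zeta)}\ll\xi_\perp\ll\ell_\times,\tag{15}$$

where the lower bound makes the plateau negligible. In $d=2$ this reads $T^{-0.66}\ll\xi_\perp\ll T^{-2}$, a window that widens without limit at low noise. For the parameters of Ref. [8] we estimate $T\approx0.02$ (SM I.C). Up to an unknown prefactor, $\ell_\times$ is then of order $10^3$, above the simulated size $L=516$. This is consistent with the CDP value of $\beta$ measured there.

In summary, the crossover from hyperuniformity to GNF is fixed at low noise by the single CDP exponent $\nu$, and the linearized result is its value at the upper critical dimension. Closer to the transition, the frozen particle arrangement couples to the Goldstone modes and drives the system away from CDP.

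We have not determined where this flow ends, nor the sign of $w$ in the dense NROM. The pair calculation gives $w>0$, which would suggest a weakly discontinuous transition. On the numerical side, stronger angular noise should reduce $\ell_\times$. One could also measure $w$ directly, by rotating the directors of an absorbing state and recording the change in avalanche statistics. On the theoretical side, a two-loop calculation would test the extrapolation to $d=2$.

---

# Supplemental Material

## I. Continuum theory

### A. Particle current and its noise

Let $a_i\in\{0,1\}$ indicate whether particle $i$ is active, and let $\varsigma_i=\pm1$ be the sign of its hop. In one step, $\rho_{\mathbf q}=\sum_ie^{-i\mathbf q\cdot\mathbf r_i}$ changes by exactly

$$\sum_ia_i\,e^{-i\mathbf q\cdot\mathbf r_i}\big[\cos(\delta_0\mathbf q\cdot\mathbf n_i)-1-i\varsigma_i\sin(\delta_0\mathbf q\cdot\mathbf n_i)\big].\tag{S1}$$

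Define $\boldsymbol\Sigma_{\mathbf q}=\frac12\delta_0^2\sum_ia_i\mathbf n_i\mathbf n_ie^{-i\mathbf q\cdot\mathbf r_i}$. The signs are independent, so up to $O(q^4)$ the increment has conditional mean $-\mathbf q\cdot\boldsymbol\Sigma_{\mathbf q}\cdot\mathbf q$ and conditional variance $2\,\mathbf q\cdot\boldsymbol\Sigma_{\mathbf 0}\cdot\mathbf q$.

The local average of $\mathbf n_i\mathbf n_i$ over active particles is $\frac12(1-s)\mathbf 1+s\,\mathbf{nn}$. Thus $\boldsymbol\Sigma=\mathbf DA$ after coarse-graining. This gives Eqs. (1) and (3), together with the covariance of $\mathbf j$.

### B. Memory of a passive pair

Take two particles of diameter $\ell_0\gg\delta_0$ with a common director. Let their relative position be uniform in the overlap disk. Its component along the director makes steps $0$ or $\pm2\delta_0$, while its transverse component $\ell_0\sin\psi$ is conserved.

The pair therefore separates at an angle $\psi\in(-\pi/2,\pi/2)$ with probability density $(2/\pi)\cos^2\psi$. The last step overshoots by a length uniform in $(0,2\delta_0)$, so the final gap is uniform in $(0,2\delta_0\cos\psi)$.

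Suppose that one particle later hops along a director rotated by $\varphi$. With probability $1/2$, the gap shrinks by $\delta_0|\cos(\psi-\varphi)|$. The probability of a new overlap is

$$p(\varphi)=\frac1\pi\int_{-\pi/2}^{\pi/2}\!d\psi\,\cos^2\!\psi\,\min\Big\{1,\frac{|\cos(\psi-\varphi)|}{2\cos\psi}\Big\}.\tag{S2}$$

At small $\varphi$, the minimum and the absolute value matter only within $O(\varphi)$ of the endpoints, where the integrand is $O(\varphi^2)$. Hence $p=\frac14\cos\varphi+O(|\varphi|^3)$, which is Eq. (2). Since $\mathbf n\cdot\mathbf P\cdot\mathbf n=\cos^2\varphi$ here, the pair corresponds to $w>0$.

### C. Director correlations

Equation (6) gives

$$B(\tau)\equiv\langle[\theta(t)-\theta(t-\tau)]^2\rangle=2T\int\!\frac{d^dk}{(2\pi)^d}\,\frac{1-e^{-D_Qk^2\tau}}{k^2}.\tag{S3}$$

For $d>2$ and small $T$, one has $C=1-(d-1)B$. This is of the form (11), with $r=D_Qk^2$ and $a=(d-2)/2$.

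For $d=2$, one has $C=\frac12+\frac12e^{-2B}$, with $B\simeq(T/2\pi)\ln\tau$, so that $a=T/\pi$. Expanding the exponential in powers of $e^{-D_Qk^2\tau}$ shows that $\varrho\ge0$. The amplitude is $c\propto1/\Gamma(a)\simeq T/\pi$.

To estimate $T$, we average the alignment rule over a disk of radius $R_{\rm al}$, which gives $D_Q\approx R_{\rm al}^2/8$. An angular noise uniform in $[-\sigma\pi/2,\sigma\pi/2]$ gives $2D_QT\approx\pi^2\sigma^2/(12\rho)$. With $\sigma=0.1$, $R_{\rm al}=1$ and $\rho\simeq1.9$, we obtain $T\approx0.02$.

### D. Structure factor

We make the usual assumption of fluctuating hydrodynamics. On scales larger than $\xi_\perp$ and $\xi_\perp^z$, the nonconserved activity is slaved to the slow fields:

$$\delta A=A'\,\delta\rho+\eta_K .\tag{S4}$$

Rotational invariance forbids a term proportional to $\theta$. At $q=0$ one has $\delta\rho=0$, so the white noise $\eta_K$ has the strength $K$ defined in the main text. No assumption is made on the size of fluctuations below $\xi_\perp$.

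Let $\theta$ be the director tilt in the plane containing $\mathbf q$. From Eq. (1), $\mathbf q\cdot\mathbf D\cdot\mathbf q=q^2D_\vartheta(1+h\theta)$ to first order. Equation (3) becomes

$$\partial_t\delta\rho_{\mathbf q}=-\Lambda\,\delta\rho_{\mathbf q}-q^2D_\vartheta\,(Ah\,\theta_{\mathbf q}+\eta_K)+i\mathbf q\cdot\mathbf j,\qquad\Lambda=A'D_\vartheta q^2 .\tag{S5}$$

The two white noises contribute $(2AD_\vartheta q^2+KD_\vartheta^2q^4)/2\Lambda$ to the variance. The director has the correlation $(T/q^2)e^{-D_Qq^2|t|}$, and contributes

$$(AhD_\vartheta q^2)^2\,\frac{T}{q^2}\,\frac1{\Lambda(\Lambda+D_Qq^2)} .\tag{S6}$$

The sum is Eq. (8). We have omitted $O(q^2)$ terms that involve $\mathbf j$. They vanish relative to the $K$ term as $\xi_\perp\to\infty$, because the conserved noise is irrelevant [4]. In $d=2$ we have also assumed $T|\ln q|\ll1$. At exponentially larger scales, $q^{-2}$ is replaced by $q^{-2+2a}$ [7].

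As a check, we insert the mean-field coefficients of Ref. [8] for $\chi_1=0$. These are $A'=\kappa/\lambda$, $K=\sigma_A^2/\lambda^2A$, $D_\vartheta=D_\rho$, $h=\chi_2S_0\sin2\vartheta/D_\rho$ and $T=\sigma_Q^2/2D_QS_0^2$. The last two terms of Eq. (8) then reproduce Eq. (7) of that paper, up to an overall factor $1/4$.

With CDP scaling, the three terms of Eq. (8) are instead of order

$$\Delta\rho,\qquad\Delta\rho^2\,\xi_\perp^{d+2}q^2,\qquad T\Delta\rho^2/q^2 .\tag{S7}$$

The last two balance at the wavenumber (10), where $S\sim\sqrt T\,\Delta\rho^2\xi_\perp^{(d+2)/2}$. This gives $\zeta'=2-2\mu$. Comparison with the first term gives the lower bound in Eq. (15). At $q\xi_\perp=1$, the second term matches the critical form $q^{2/\nu-d}$ of Ref. [4].

## II. Renormalization of the memory

### A. Mapping to an interface

We test the stability of the CDP fixed point, so we may use its simplest representative: $\lambda=\kappa$, $\mathbf j=0$, and coordinates in which $\mathbf D=\mathbf 1$. The remaining couplings are discussed in Sec. II.D.

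Following Ref. [3], set $\mathcal F=A-\rho+\rho_0$. Subtracting Eq. (3) from Eq. (4) gives

$$\partial_t\mathcal F=(-\kappa\mathcal F+w\,\mathbf n\!\cdot\!\mathbf P\!\cdot\!\mathbf n)A+\sigma_A\sqrt A\,\eta_A .\tag{S8}$$

We integrate this linear equation using $du=A\,dt$, and note that $\rho=\rho(t=0)+\nabla^2u$. For a uniform initial density, and after transients,

$$\partial_tu=\nabla^2u+f+F(\mathbf r,u)+\delta F,\qquad\delta F(t)=w\!\int_{-\infty}^t\!dt'\,\dot u(t')\,e^{-\kappa[u(t)-u(t')]}(\mathbf n\!\cdot\!\mathbf P\!\cdot\!\mathbf n)(t').\tag{S9}$$

Here $f$ is a constant. The random force $F$ is uncorrelated in space, and has the correlator $\Delta(U)=(\sigma_A^2/2\kappa)e^{-\kappa|U|}$ along $u$.

At the fixed point, $u$ is independent of $\mathbf n$. To first order in $w$, we may therefore average $\delta F$ over the director. Solving Eq. (5) and integrating by parts gives

$$\langle\mathbf n\!\cdot\!\mathbf P\!\cdot\!\mathbf n\rangle(t)=1+\int_0^\infty\!d\tau\,C'(\tau)\,e^{-\gamma[u(t)-u(t-\tau)]}.\tag{S10}$$

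With Eq. (11), we get $\delta F=w/\kappa-w\int dr\,\varrho(r)\,\Phi_r$, where

$$\Phi_r(t)=r\!\int_{-\infty}^t\!dt''\!\int_{t''}^t\!dt'\,\dot u(t')\,e^{-r(t'-t'')}\,e^{-\kappa[u(t)-u(t')]-\gamma[u(t')-u(t'')]}.\tag{S11}$$

Now $\dot u\ge0$ and $e^{-r(t-t'')}\le e^{-r(t'-t'')}\le1$. Replacing this factor by either bound allows the $t'$ integral to be done:

$$r\!\int_{-\infty}^t\!dt''\,e^{-r(t-t'')}g_0(U)\ \le\ \Phi_r(t)\ \le\ r\!\int_{-\infty}^t\!dt''\,g_0(U).\tag{S12}$$

Here $U=u(t)-u(t'')$ and $g_0(U)=(e^{-\gamma U}-e^{-\kappa U})/(\kappa-\gamma)$. The function $g_0$ is positive, vanishes at $0$ and at infinity, and has the integral $W=1/\kappa\gamma$.

### B. One-loop flow

Let $\Phi[u](t)$ be a force that depends on the past of $u$ at the same point. We split $u$ into a slow part, still denoted by $u$, and modes $v_{\mathbf k}$ in a thin momentum shell. These modes are fast compared with the time lags in $\Phi$, so they follow quasistatically:

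$$v^{(0)}_{\mathbf k}(t)=\frac{F_{\mathbf k}(u(t))}{k^2},\qquad v^{(1)}_{\mathbf k}(t)=\frac1{k^2}\int\!dt_1\frac{\delta\Phi(t)}{\delta u(t_1)}\,v^{(0)}_{\mathbf k}(t_1).\tag{S13}$$

To first order in $\Phi$ and in $\Delta$, two terms correct the force on the slow modes. One is the second-order term of $\langle\Phi[u+v^{(0)}]\rangle$. The other is $\langle\partial_uF\;v^{(1)}\rangle$. With $I=\int_{\rm shell}d^dk/[(2\pi)^dk^4]$ and $u_i=u(t_i)$, their sum is $I\mathcal L\Phi$, where

$$\mathcal L=\frac12\iint dt_1dt_2\,\Delta(u_1-u_2)\frac{\delta^2}{\delta u_1\delta u_2}+\int dt_1\,\Delta'\big(u(t)-u_1\big)\frac{\delta}{\delta u_1}.\tag{S14}$$

At $t_1=t$, the derivative is $\Delta'(0^+)$, because the response is retarded and $u$ increases. The perturbation also corrects the disorder vertex, but this feeds back into $\Phi$ only at order $\Delta^2$.

For $\Phi=g(U)$ with $U=u(t)-u(t'')$, Eq. (S14) gives

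$$\mathcal Lg=[\Delta(0)-\Delta(U)]\,g''+[\Delta'(0^+)-\Delta'(U)]\,g'.\tag{S15}$$

We rescale heights by $b^\zeta$ and forces by $b^{2-\zeta}$, which adds $(2-\zeta)g+\zeta Ug'$ to the flow. The factor $I/d\ell$ is absorbed into the rescaled correlator $\tilde\Delta$. Writing $\zeta Ug'=(\zeta Ug)'-\zeta g$ then yields Eq. (13).

At the fixed point, $\tilde\Delta$ decreases to zero from a linear cusp at the origin [10]. Equation (13) at $U=0$ reads $\partial_\ell g(0)=(2-\zeta)g(0)$, so the condition $g(0)=0$ is preserved. It follows that $b^{2\zeta-2}g$ obeys a Fokker–Planck equation with no flux at the origin and a confining drift. It keeps its integral $W$ and converges to $Wg_*$, where the normalized stationary solution is

$$g_*(U)\propto\exp\Big[-\int^U\!dU'\,\frac{\zeta U'+\tilde\Delta'(0^+)}{\tilde\Delta(0)-\tilde\Delta(U')}\Big].\tag{S16}$$

This function is positive, linear at small $U$, and has a Gaussian tail. It is therefore the leading eigenfunction, with eigenvalue $2-2\zeta$.

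### C. Sum over director modes

The operator $\mathcal L$ generates a diffusion of the path $u(\cdot)$, since $\Delta$ is a covariance. All points of the path are moved by the same one-dimensional random flow, so nondecreasing paths remain nondecreasing. The renormalized functional is an average over this diffusion, and inequalities between functionals are preserved.

We apply this to Eq. (S12), for modes with $\tilde r=rb^z\lesssim1$, for which Eq. (S13) is valid at all scales up to $b$. In rescaled variables and at large $b$,

$$\int_{-\infty}^t\!dt''e^{-\tilde r(t-t'')}g_*(U)\ \lesssim\ \frac{\tilde\Phi_r(t)}{W\,\tilde r\,b^{2-2\zeta}}\ \lesssim\ \int_{-\infty}^t\!dt''\,g_*(U).\tag{S17}$$

Both bounds are positive and of order one, so $\tilde\Phi_r$ scales as $W\tilde r\,b^{2-2\zeta}$. All modes contribute with the same sign. Their total strength is

$$w\,W\,b^{2-2\zeta}\int_0^{b^{-z}}\!dr\,\varrho(r)\,r\,b^z\simeq\frac{wc}{(1+a)\kappa\gamma}\;b^{\,2-2\zeta-za}.\tag{S18}$$

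Faster modes act locally in time, and only renormalize the threshold and the friction. They cannot cancel Eq. (S18). Indeed, for uniform motion the slow modes exert a force inversely proportional to the velocity, by Eq. (S17).

Finally, $za=(2-2\epsilon/9)(1-\epsilon/2)=2-11\epsilon/9$ and $2-2\zeta=2-2\epsilon/3$ to first order in $\epsilon$. Their difference gives Eq. (14).

### D. Remaining couplings

*Transport.* A uniform change of $\mathbf D$ is a change of coordinates, so the operator that $\delta\mathbf D$ multiplies is exactly marginal. The eigenvalue of this coupling is then set by the director alone. Its correlations decay as $|\mathbf r|^{-2a}$, which gives the eigenvalue $-a$. Any memory that this coupling generates at short distances is included in $w$.

*Feedback on the director.* Ref. [8] includes a source proportional to $\nabla\nabla A$ in Eq. (6). Over a time $b^z$, it rotates the director by at most $\nabla\nabla u\sim b^{\zeta-2}$. This is negligible compared with the spontaneous fluctuations $b^{-a}$, since $2-\zeta>a$ for $2\le d\le4$.

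*Other terms.* The conserved noise is irrelevant for $d+\zeta>2$ [4]. Taking $\lambda\ne\kappa$ was argued in Ref. [3] to leave the fixed point unchanged. Neither term can remove the unstable direction found above.
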